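# A short greedy proof that block-avoiding sequencings exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blackburn and Etzion proved that the points of a partial Steiner triple system of order $n\ge \frac34\ell^4+O(\ell^3)$ can be ordered so that no $\ell$ consecutive points contain a block. Horsley and Ó Catháin reduced the bound to about $121\ell^2$ using the Lovász local lemma. We give a half-page deterministic proof that $n\ge 7\ell^2$ suffices, even for cyclic orderings. The same proof handles directed triple systems, Mendelsohn triple systems and $t$-designs. We also give a short proof of the axiomatic form of the Blackburn–Etzion theorem.

## 1. Introduction

A *partial Steiner triple system* of order $n$ is an $n$-set $V$ of points with a family of 3-subsets, called *blocks*, such that any two points lie in at most one block. A sequence of distinct points is *$\ell$-good* if no segment of at most $\ell$ consecutive entries contains a block. A *sequencing* lists every point exactly once. It is *cyclically $\ell$-good* if it remains $\ell$-good when written around a circle. Throughout, we write
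$$a=\ell-1 .$$

### Previous results

Kreher and Stinson [5] introduced good sequencings and treated $\ell=3,4$. Stinson and Veitch [6] showed that $n\ge \ell^6/16+O(\ell^5)$ points suffice in general. Blackburn and Etzion proved the following.

**Theorem A** ([1, Theorem 1]). *Let $\ell$ be a positive integer. Every partial Steiner triple system of order*
$$n\ \ge\ \left(2\ell+3\binom{\ell-1}{2}\right)\binom{\ell-1}{2}+\ell$$
*has an $\ell$-good sequencing.*

They also proved an axiomatic form of this theorem (Theorem B in Section 4) and applied it to other designs.

The best previous asymptotic bound I know of is due to Horsley and Ó Catháin [4]. Their short proof gives a cyclically $\ell$-good sequencing whenever $\ell\le 0.0908\sqrt n$. This improves Theorem A for $\ell\ge15$. As they explain, the order $\sqrt n$ is best possible up to a factor $\sqrt{\log n}$.

### What is new

**Theorem 1.** *Let $\ell\ge3$. A partial Steiner triple system of order $n$ has*

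1. *an $\ell$-good sequencing if $n\ge 7a^2-4a$;*
2. *a cyclically $\ell$-good sequencing if $n\ge 7a^2-2a$.*

This replaces the constant $0.0908$ by $1/\sqrt7>0.377$. With a few extra lines for $\ell=3$, it implies Theorem A for every $\ell$.

The proof rests on one observation: **the naive greedy algorithm, restarted whenever it gets stuck, uses up all the points in at most $\ell-1$ runs.** It then remains only to join the runs, which we do with points borrowed from the start of the sequence.

The earlier proofs need more.

- The proof in [1] prepares slots for the last points and identifies the "unfortunate" points that do not fit them. It disposes of those in two further stages, one of which steers the sequence to a prescribed point.
- The proof in [4] finds a colouring by the local lemma, turns the colour classes into a "presequencing" with buffers, and rebalances the classes.

Our proof has no exceptional set, no steering, no probability and no cited lemma.

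Section 3 applies the same proof to a general class of set systems. This strengthens all eight applications in [1] (Corollaries 3–6 and 8–11 there).

Section 4 treats the axiomatic form. Borrowing gives a short existence proof that needs only two of the four axioms, with a threshold not comparable to that of [1]. We therefore also prove Theorem B with its exact constants. For that last proof I claim no new method: it is the argument of [1], condensed to two paragraphs.

### Credit for ideas

The greedy step is standard [1, 5, 6], and the count $3\binom a2$ in Step 3 appears in [1]. Step 2 iterates the usual maximality argument behind the Erdős–Hajnal bound $\lfloor\sqrt{2n}\rfloor$ for independent sets [2]. Moving points from places with slack to places that lack points is an idea of [4]. For $\ell=4$, Erskine and Griggs [3] leave blanks in front of the leftover points and fill them from a reserved independent set.

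## 2. The proof

A point that cannot be appended to an $m$-good sequence is the third point of a block through two of its last $m-1$ entries. This gives the greedy step:

> **(G)** If an $m$-good sequence has length $r$, then all but at most $\binom{\min(r,\,m-1)}{2}$ of the other points can be appended so that it stays $m$-good.

**Proof of Theorem 1.** Put $b=a-1$ in the linear case and $b=a$ in the cyclic case, and let $M=ab+3\binom a2$. In both cases the hypothesis says exactly that
$$n\ \ge\ 2M+2a+\binom{2a}{2}.$$

*Step 1: start with slack.* By (G), choose a $(2\ell-1)$-good sequence $Q$ of length $2M+2a$. Call its $M$ entries in positions $a+2,a+4,\dots,a+2M$ *spare*.

*Step 2: restart when stuck.* Extend $Q$ as an $\ell$-good sequence until no unused point can be appended. This is the first *run*. Form a new run from the unused points in the same way, starting from the empty sequence, and repeat until all points are used.

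By (G), the first run leaves at most $\binom a2$ points unused. If at most $\binom{k+1}2$ points are unused before a run, then at most $\binom k2$ are unused after it. This follows from (G) if the run has length at most $k$, and from $\binom{k+1}2-k=\binom k2$ otherwise. Since $\binom12=0$, there are at most $a$ runs.

*Step 3: join the runs.* Write the runs along a line, or around a circle in the cyclic case, with $a$ blank places between each run and the next. There are at most $ab$ blanks. Call a triple of places *close* if it lies within $\ell$ consecutive places. No block occupies a close triple, because each run is $\ell$-good and no close triple reaches across $a$ blanks.

We fill the blanks one at a time, keeping this property. A blank lies in at most $3\binom a2$ close triples: at most $\binom a2$ each as the first, middle and last place. Each of these triples forbids at most one point. Fewer than $ab$ spare points have been moved so far, so more than $3\binom a2$ are still in $Q$. Move one that is not forbidden into the blank, leaving a *hole* at its old place.

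*Step 4: close up the holes.* This produces a sequencing. Consider $\ell$ consecutive entries of it. If no hole lay between them, they contain no block by Step 3. Otherwise they all lie in what remains of $Q$, since the first $a$ and last $a$ entries of $Q$ were not moved. No two holes were adjacent, so these entries come from a segment of $Q$ of length at most $2\ell-1$. They contain no block by Step 1. ∎

**Proof of Theorem A.** The cases $\ell\le2$ are trivial. If $\ell\ge4$, then $a\ge3$ and $2\ell+3\binom a2\ge17$. Hence $n\ge17\binom a2\ge7a^2-4a$, and Theorem 1 applies.

For $\ell=3$ we show that $n\ge4$ suffices, as was first proved in [5]. By (G) there is a 3-good sequence $x_1\cdots x_{n-1}$. Let $w$ be the remaining point. If $w$ can be added at neither end, then $\{w,x_1,x_2\}$ and $\{x_{n-2},x_{n-1},w\}$ are blocks. So $\{w,x_2,x_3\}$ and $\{x_{n-2},x_{n-1},x_1\}$ are not blocks, and $w\,x_2\cdots x_{n-1}\,x_1$ is 3-good. ∎

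## 3. Other designs

Now let the blocks be arbitrary nonempty subsets of $V$. Say that a set $S$ *forbids* a point $x\notin S$ if $x\in B\subseteq S\cup\{x\}$ for some block $B$.

**Theorem 2.** *Let $\ell\ge3$ and let $c$ be a positive integer. Suppose that, for each $r\le2a$, every set of $r$ points forbids at most $c\binom r2$ points. If $n\ge8ca^2$, then there is a cyclically $\ell$-good sequencing.*

**Proof.** For $m\le2\ell-1$, statement (G) holds with its bound multiplied by $c$. Put $H=c\binom{2a}2$ and $M=ca^2+H$. Then
$$2M+2a+H=8ca^2-3ca+2a\le n,$$
so Step 1 goes through.

In Step 2, the first run leaves at most $c\binom a2$ points. If at most $c\binom{k+1}2$ points are unused, then at most $c$ further runs leave at most $c\binom k2$. Indeed, among $c$ runs, either one has length at most $k$ and (G) applies, or together they use more than $ck$ points. So there are at most $1+c(a-1)\le ca$ runs, and at most $ca^2$ blanks.

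In Step 3, there are at most $2a$ points within distance $a$ of a blank, and they forbid at most $H$ points. More than $H$ spare points are still in $Q$, so the blank can be filled. Step 4 is unchanged. ∎

**Directed and Mendelsohn triple systems.** In a partial system of either kind, each ordered pair lies in at most one triple. Forget the order within the triples. Each pair then lies in at most two blocks, so we may take $c=2$. Thus $n\ge16a^2$ gives a cyclically $\ell$-good sequencing, which even avoids every reordering of every triple. The bounds in [1] have order $\ell^4$.

**Block designs.** Suppose that all blocks have size $k$ and every $t$-set lies in at most $\lambda$ blocks, where $2\le t<k$. We may assume that $\ell\ge k$.

If $S$ forbids $x$ through a block $B$, then $B$ contains a $t$-subset of $S$, and $B$ determines $x$. So an $r$-set forbids at most $\lambda\binom rt$ points. The ratio $\binom rt/\binom r2$ is nondecreasing for $r\ge2$, so we may take
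$$c=\left\lceil \lambda\binom{2a}{t}\Big/\binom{2a}{2}\right\rceil .$$
For fixed $t$ and $\lambda$, the threshold is therefore $O(\ell^t)$. This matches the order in [4] and improves the $O(\ell^{2t})$ of [1].

For partial Steiner quadruple systems, $c=\lceil(2a-2)/3\rceil\le2a/3$. Hence every $\ell\le0.572\,n^{1/3}$ is attainable, compared with $0.164\,n^{1/3}$ in [4].

## 4. The axiomatic form

We recall the setting of [1]. Fix $\ell\ge1$ and a set $\mathcal F$ of nonempty finite sequences over $V$. A sequence is *$\mathcal F$-free* if none of its subsequences, consecutive or not, lies in $\mathcal F$. It is *good* if its entries are distinct and all its segments of length at most $\ell$ are $\mathcal F$-free.

The four axioms have nonnegative integer parameters.

- **$L$-suffix.** For each $\mathcal F$-free $X$ of length at most $a$, there are at most $L$ points $x$ such that $Xx$ is not $\mathcal F$-free.
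- **$L'$-prefix.** For each such $X$, there are at most $L'$ points $x$ such that $xX$ is not $\mathcal F$-free.
- **$K$-insertion.** If $XY$ is good and $|X|=|Y|=a$, there are at most $K$ points $x$ such that $Xx$ and $xY$ are good but $XxY$ is not.
- **$(J,s)$-reachability.** If $X$ is good of length $a$, $W$ is a set of at least $J$ points outside $X$, and $w\in W$, then $Xw_1\cdots w_sw$ is good for some $w_1,\dots,w_s\in W$.

The family $\mathcal F$ is *symmetric* if, for every $X$, the first two axioms count the same points $x$. The suffix axiom gives the greedy step:

> **(G′)** A good sequence can be extended to a good sequence by some member of any set of more than $L$ points outside it.

Borrowing spare points shows that the prefix and insertion axioms are not needed for existence.

**Theorem 3.** *Suppose that $\mathcal F$ satisfies the $L$-suffix and $(J,s)$-reachability axioms, with $J\ge1$. If $n\ge\ell(J+sL)+2L$, then there is a good sequencing.*

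**Proof.** Let $M=J+sL$. Build a good sequence $y_1X_1y_2X_2\cdots y_MX_M$ with $|X_i|=a$, one entry at a time, so that each $X_{i-1}X_i$ is also good. Each new entry must extend at most two good sequences. This excludes at most $2L$ unused points, and more than $2L$ are available.

Any of the $y_i$ may now be deleted without destroying goodness. Indeed, every resulting segment of length at most $\ell$ lies in $y_1X_1$, in some $X_{i-1}y_iX_i$, or in some $X_{i-1}X_i$.

Extend by (G′) until at most $L$ points are unused. Append each remaining point $w$ by reachability, taking $W$ to consist of $w$ and the $y_i$ not yet moved. Each time, delete $w_1,\dots,w_s$ from their old places. At least $M-sL=J$ of the $y_i$ are always unmoved, and none of these is among the last $a$ entries, so the axiom applies. ∎

For Steiner, directed and Mendelsohn triple systems, [1] takes $L,J=\frac12\ell^2+O(\ell)$ and $s=\ell+O(1)$. Theorem 3 then gives $\frac12\ell^4+O(\ell^3)$, which matches or improves the leading terms obtained there. For some other parameter values, the original threshold is smaller, so we prove it too.

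**Theorem B** ([1, Theorem 2]). *Suppose that $\mathcal F$ satisfies all four axioms. Put $D=L+L'+K$, or $D=L+K$ if $\mathcal F$ is symmetric. If $n\ge\ell L+DL+sL+J$, then there is a good sequencing.*

**Proof** (following [1]). By (G′), choose a good sequence $X_1\cdots X_L$ with $|X_i|=a$, and let $X_0$ be empty. Say that a point $y$ outside this sequence *fits slot $i$* if $X_{i-1}yX_i$ is good. Let $U$ be the set of points outside the sequence that fail to fit some slot. Each $X_i$ contributes at most $L+L'$ points to $U$ through the suffix and prefix axioms, or at most $L$ in the symmetric case. Each slot contributes at most $K$ more. So $|U|\le DL$.

While $U$ has an unused point, append one: directly if possible, and otherwise by reachability, with $W$ the set of all unused points. By (G′), reachability is needed only when at most $L$ points of $U$ are unused, hence at most $L$ times. So the length stays at most $(a+D+s)L\le n-J$, and $W$ is always large enough. Now extend by (G′) until at most $L$ points are unused, and insert these in different slots. A segment of length at most $\ell$ containing the point $y$ in slot $i$ lies in the good sequence $X_{i-1}yX_i$. All other such segments were present before the insertions. ∎

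**Remark.** The product $DL$ can be avoided. Use $2L$ slots, and let $U$ consist of the points outside the initial sequence that fit fewer than $L$ slots. Each slot rejects at most $L+L'+K$ of the outside points, and each point of $U$ is rejected more than $L$ times. Hence $|U|\le2(L+L'+K)$. The at most $L$ final points each fit at least $L$ slots, so they can be given different slots one by one. The same proof therefore shows that
$$n\ \ge\ 2\ell L+2(L+L'+K)+sL+J$$
also suffices.
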